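# The Permutation Encoding of the Travelling Salesperson Problem for QAOA: No Ancillas and Optimal Gate Count

Claude

*Autonomous unpublished manuscript*

**Abstract.** The permutation encoding stores a route through $n$ cities in the minimal number of $\lceil\log_2 (n-1)!\rceil$ qubits and makes every bitstring feasible. Schnaus et al. found that it outperforms penalty-based encodings on small instances, but they lacked an efficient Hamiltonian and could not combine it with the Quantum Approximate Optimization Algorithm (QAOA). In this work, we remove that restriction without adding a qubit. The Hamiltonian can have $(n-1)!/2^{n-2}$ or more Pauli terms. Nevertheless, for polynomially bounded integer weights, we implement its time evolution with $O(n^2)$ gates and no ancillas. The circuit is exact on an exponentially fine grid of angles. We also show that every encoding on polynomially many qubits needs $\Omega(n^2)$ gates. Minimal width, full feasibility and asymptotically optimal gate count can therefore be achieved together.

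## I. Introduction

The cost of solving a routing problem on a quantum computer depends strongly on how routes are written into qubits. For the Travelling Salesperson Problem (TSP), one would like few qubits, few gates and no infeasible states. Schnaus et al. [1] compared the one-hot (QUBO) encoding [2], the binary (HOBO) encoding [3] and a permutation encoding, which reads each bitstring as the index of a route. The last uses the fewest qubits, is always feasible and gave their best results. However, QAOA [4] requires the phase separator $e^{-i\gamma H}$ of the cost Hamiltonian $H$, and they had no efficient construction for it. Glos et al. [3] had already noted that $H$ may have exponentially many terms.

Additional qubits avoid the difficulty. Marsh and Wang [5] convert reversibly between indices and permutations, using a second register of $\Theta(n\log n)$ qubits. The Prog-QAOA of Bakó et al. [6] is the closest result in gate count. It computes the successor of every city into $\Theta(n\log n)$ ancillas and needs $\tilde O(n^2)$ gates, which is optimal up to polylogarithmic factors. A recent quantum walk for vehicle routing takes $O(n^2\log n)$ gates per layer, again with an explicit permutation register and ancillas [7]. Variational studies that keep the minimal register evaluate the cost classically [8], [9], and a comparison from 2026 lists this register only with a Hamiltonian obtained by enumerating all tours [10].

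In this work, we implement the phase separator on the index register alone, with a gate count that is optimal up to a constant factor. We build on borrowed qubits [11], [12], catalytic computation [13], [14] and conditionally clean qubits [15]. Such tools have recently removed ancillas from other circuits [16]. The obstacle here is that the route occupies every qubit, so there is initially nothing to borrow. We create workspace by exposing the visiting order of pairs of cities while evaluating edges elsewhere on the route. We close with a matching lower bound. All results are analytical.

## II. The TSP and its Permutation Encoding

We write $[k]=\{0,\dots,k-1\}$ and take logarithms to base two. The nodes are $[n]$, and the weights $w(i,j)$ need not be symmetric. Gate counts refer to one- and two-qubit gates with unrestricted connectivity. We assume throughout that $n$ is sufficiently large.

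### A. Routes as Indices

As in the experiments of [1], the first city is fixed. There are $N=(n-1)!$ routes, so distinguishing them takes $m=\lceil\log N\rceil$ qubits. Every $x\in[2^m]$ has a unique expansion

$$x=\sum_{r=1}^{n}d_r\,(r-1)!,\qquad d_r\in[r]\ \text{ for } r<n,\qquad d_n\in\{0,1\}.$$

We number the positions of a route downwards, as $s_n,s_{n-1},\dots,s_1$. Here $s_n=0$, and for $r<n$ the node $s_r$ has rank $d_r$ among the $r$ nodes not yet visited. Ranks start at zero. Ignoring $d_n$ reduces $x$ modulo $N$, so this is the mapping of Algorithm 1 in [1]. With $s_0=s_n$, the cost and the Hamiltonian are

$$C(x)=\sum_{r=1}^n w(s_r,s_{r-1}),\qquad H=\sum_{x\in[2^m]}C(x)\,|x\rangle\langle x|.$$

We call the $r$-th summand of $C$ *edge $r$*.

### B. The Hamiltonian as a Pauli Sum

Implementing $H$ term by term cannot be efficient.

**Proposition 1.** *For a metric instance with weights in $\{1,2\}$, the Hamiltonian has at least $(n-1)!/2^{n-2}$ Pauli terms.*

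*Proof.* Let $w(0,1)=w(1,0)=2$, and let all other weights be $1$. Then $C=n+\mathbf 1[s_{n-1}=1]+\mathbf 1[s_1=1]$. Let $2^v$ be the largest power of two dividing $(n-2)!$, so that $1\le v\le n-3$. Set the highest bit and the lowest $v$ bits of $x$ to zero. This cannot increase the number of terms.

Now $d_2=0$, so $s_1>s_2\ge1$. Also $x<N$, so $s_{n-1}=1$ exactly when $x<(n-2)!$. The restricted cost is thus $n$ plus the indicator of a set of odd size. A sum of an odd number of signs is nonzero, so all $2^{m-1-v}$ Pauli coefficients are nonzero. ∎

### C. The Hamiltonian as a Circuit

Our main result is that the evolution under $H$ is nevertheless cheap.

**Theorem 1.** *There is a constant $\alpha>0$ with the following property. Let $\beta,b$ be integers with $\log n\le\beta\le b\le n^\alpha$. Let the weights lie in $[2^\beta]$, and let $\gamma$ be a multiple of $2\pi/2^b$. Then $e^{-i\gamma H}$ has an exact circuit on the $m$ encoding qubits, with no further qubits of any kind, consisting of*

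$$O(n^2\beta/\log n)$$

*gates. The circuit can be constructed in polynomial time.*

Two consequences follow by rounding.

- For polynomially bounded integer weights and any real $\gamma$, take $b=\lfloor n^\alpha\rfloor$ and round $\gamma$. This gives $O(n^2)$ gates and operator norm error at most $\pi n2^{\beta-b}=2^{-\Omega(n^\alpha)}$.
- For arbitrary real weights, round each $\gamma w(i,j)$ modulo $2\pi$ to a multiple of $2\pi/2^b$, with $\beta=b=O(\log n)$. The error is at most $\pi n2^{-b}$, so $O(n^2)$ gates achieve any fixed inverse polynomial error.

Hence $p$ layers of QAOA with the standard $X$-mixer take $O(pn^2)$ gates, and every measurement outcome is a route. Table I compares the resources.

| Method | Total qubits | Gates per phase separator | Feasible fraction of bitstrings |
|---|---|---|---|
| QUBO [2] | $(n-1)^2$ | $O(n^3)$ | $e^{-\Theta(n^2)}$ |
| HOBO [3] | $m+\Omega(n)$ | $O(n^4)$ | $e^{-\Theta(n)}$ |
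| Binary oracle [10] | $m+\Theta(n)$ | $O(n^3\log n)$ | $e^{-\Theta(n)}$ |
| Prog-QAOA [6] | $m+\Theta(n\log n)$ | $\tilde O(n^2)$ | $e^{-\Theta(n)}$ |
| Permutation [1] | $m$ | no efficient construction | $1$ |
| Permutation, decoded as in [5] | $m+\Theta(n\log n)$ | polynomial | $1$ |
| **Permutation, this work** | $m$ | $\Theta(n^2)$ | $1$ |

*Table I. Resources for polynomially bounded weights, where $m=\lceil\log(n-1)!\rceil$.*

## III. Reversible Circuits without Ancillas

Apart from explicitly named phase gates, all our circuits consist of NOT, CNOT and Toffoli gates. Such a circuit permutes all bitstrings, including those outside its intended domain. A *borrowed* qubit has arbitrary content and is restored after use. A *clean* qubit starts and ends at zero. Both kinds will be found within the $m$ encoding qubits.

We use three known facts.

1. Adding one $L$-qubit register to another modulo $2^L$ takes $O(L)$ gates and no ancilla [17]. A shorter summand can be padded with borrowed qubits, whose contribution is then subtracted.
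2. Adding a constant modulo $2^L$ takes $O(L\log L)$ gates and one borrowed qubit [18].
3. Controlling a circuit on one more qubit costs a constant factor and one borrowed qubit [11].

Comparisons follow from these. To flip a qubit $g$ exactly when $q<Q$, subtract $Q$ from $q$ with $g$ attached as its highest bit, and then add $Q$ to $q$ alone.

### A. Computing with Borrowed Qubits

A circuit *toggles by* $f$ if it maps a target $z$ to $z\oplus f$ for every $z$ and restores everything else. An *XOR network* is an acyclic graph in which each non-input node is the XOR of its predecessors. We allow an edge to be switched on or off by a data bit. The next lemma is standard in catalytic computation [13], [14].

**Lemma 1.**

*(a) One can toggle by the output of an XOR network or a branching program of size $S$ with $O(S)$ gates and $O(S)$ borrowed qubits.*

*(b) Let $\Phi$ be multilinear over $\mathbb F_2$ in $k=O(1)$ arguments, possibly depending on further data. Suppose we can toggle by $\Phi$ when its arguments are stored in registers, and can toggle by each of $f_1,\dots,f_k$. Then $O(1)$ calls to these circuits toggle by $\Phi(f_1,\dots,f_k)$. The argument registers are borrowed.*

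*Proof.* (a) Borrow one qubit per node. Process the edges in topological order with CNOT or Toffoli gates, XOR the output nodes into the target, and undo the edges. The change of the target is linear in the borrowed contents. Repeat the procedure with the input temporarily XORed into the input nodes. The unknown contents cancel. A branching program is the special case in which a single $1$ enters at the start node.

(b) If the argument registers contain $z_1,\dots,z_k$, use

$$\bigoplus_{\epsilon\in\{0,1\}^k}\Phi(z_1\oplus\epsilon_1f_1,\dots,z_k\oplus\epsilon_kf_k)=\Phi(f_1,\dots,f_k).\qquad∎$$

### B. Changing the Radix in Place

Schoolbook extraction of all digits takes order $m^2\approx n^2\log^2n$ gates, which is too many. Subquadratic multiplication without ancillas is known using Fourier transforms [19]. We need the following classical in-place version.

**Lemma 2.** *Let $K\ge2$ and $\ell=\lceil\log K\rceil$. The map $(u,v)\mapsto uK+v$, for $u\in[2^h]$ and $v\in[K]$, can be performed in place on $h+\ell$ qubits with $O((h+\ell)\ell^{0.87})$ gates. It uses $O(1)$ clean qubits and, at any time, $O(\ell)$ borrowed qubits, which may be idle qubits of the same register.*

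*Proof.* *Step 1: adding $uK$ to a separate register $z$.* Suppose all numbers have $O(L)$ bits. Take a power of two $k=\Theta(L^{1/3})$ and cut the factors into $k$ words of $k^2$ bits. Iterating Karatsuba's identity

$$(a_0+a_1Y)(b_0+b_1Y)=(1-Y)a_0b_0+Y(a_0+a_1)(b_0+b_1)+(Y^2-Y)a_1b_1$$

gives $uK=\sum_i\lambda_iK_iU_i$ with $k^{\log3}$ terms. Each $U_i$ is a sum of at most $k$ words of $u$, and $K_i$ is the corresponding sum for $K$. Each $\lambda_i$ is a signed sum of at most $k$ powers of two.

Borrow registers $t,p$ of $O(k^2)$ qubits, long enough for $U_i$ and $K_iU_i$. Give each a clean top qubit to prevent overflow. The sequence

$$p\gets p-K_it,\quad t\gets t+U_i,\quad p\gets p+K_it,\quad t\gets t-U_i$$

adds $K_iU_i$ to $p$ with $O(k^4\log k)$ gates, using schoolbook multiplication. The same sequence with $(z,\lambda_i,p,K_iU_i)$ in place of $(p,K_i,t,U_i)$ adds $\lambda_iK_iU_i$ to $z$ within the same bound. The total is $O(k^{4+\log3}\log k)=O(L^{1.87})$.

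*Step 2: shortening the multiplier.* Suppose $e=\ell-h-1>0$. Put $K'=2^e\lceil K/2^e\rceil\le2^\ell$ and $\Delta=K'-K$, so that $u\Delta<2^{\ell-1}<K$. Define

$$f=\mathbf 1[v<u\Delta],\qquad u'=u-f,\qquad v'=v-u\Delta+fK'.$$

Then $u'\in[2^h]$, $v'\in[K']$ and $u'K'+v'=uK+v$. Moreover, $v'+u'\Delta=v+fK$, so the test $v'+u'\Delta\ge K$ erases $f$. By Step 1, passing from $(u,v)$ to $(u',v')$ takes $O(\ell^{1.87})$ gates and $O(1)$ clean qubits. The lowest $e$ bits of $v'$ are final. What remains is the same problem for the multiplier $K'/2^e$, which has $\lceil\log(K'/2^e)\rceil=h+1$.

*Step 3: splitting $u$.* Write $u=u_0+2^{h_0}u_1$. Processing $(u_0,v)$ gives $h_0$ final bits and a carry in $[K]$, which is then processed with $u_1$. Let $T(h)$ be the cost when $\ell\le h+1$. Halving $u$ and applying Step 2 where necessary gives

$$T(h)\le T(\lceil h/2\rceil)+T(\lfloor h/2\rfloor)+O(h^{1.87}).$$

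The case $h=1$ extends to a permutation of at most three bits. Hence $T(h)=O(h^{1.87})$. In general, cut $u$ into $\lceil h/\ell\rceil$ pieces of at most $\ell$ bits, each costing $O(\ell^{1.87})$ gates. Clean qubits are restored before every recursive call, so $O(1)$ suffice. ∎

We call this operation *pushing* the digit $v$ onto $u$, and its inverse *popping* a digit.

To keep track of space, we use *layouts*. A layout consists of $O(1)$ registers, any number of single qubits, and zeros on all remaining qubits. A register with known range $[Q]$ occupies $\lceil\log Q\rceil$ qubits. The *volume* of a layout is the product of the sizes of all ranges, with a factor two for each single qubit. A layout thus occupies $\log(\text{volume})+O(1)$ qubits.

Pushing and popping preserve the volume. The numbers of registers and clean qubits used below are bounded by absolute constants. Consequently, there is an absolute constant $c_0$ such that all these operations fit into $m$ qubits whenever

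$$\text{volume}\le2^{m-c_0}.\tag{1}$$

### C. Phases on Intervals

The next lemma combines additions with phase gradients, in the spirit of [20].

**Lemma 3.** *For any interval $J\subseteq[2^m]$ and real $\theta$, the phase $e^{i\theta\mathbf 1[x\in J]}$ takes $O(m\log m)$ gates and no ancilla.*

*Proof.* First consider a register $y$ of $L<m$ qubits, so that a qubit can be borrowed. For $0\le a\le a'\le2^L$,

$$2^L\,\mathbf 1[a\le y<a']=\big((y-a')\bmod2^L\big)-\big((y-a)\bmod2^L\big)+a'-a.$$

A phase linear in the value of a register is a product of single-qubit gates. Conjugating two such phases by constant additions therefore suffices.

On $m$ qubits, $J$ consists of an interval with even endpoints and at most two points. The interval depends on only $m-1$ qubits. Write the indicator of a point as $puv$, where $u,v$ are literals and $p$ is the product of the other literals. Then $2puv=pu+pv-p(u\oplus v)$. Each term is a point indicator on $m-1$ qubits, the last one after a CNOT. ∎

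We also need to manipulate neighbouring positions, as is done for Lehmer codes in [21]. Among the $r$ nodes available at position $r<n$, the nodes $s_r,s_{r-1}$ have ranks

$$a=d_r,\qquad a'=d_{r-1}+\mathbf 1[d_{r-1}\ge d_r].\tag{2}$$

This conversion works in place with $O(1)$ clean qubits, because the comparison bit equals $\mathbf 1[a'>a]$ and can be erased. Swapping $a,a'$ and converting back exchanges the two nodes and leaves all other digits unchanged.

A *$k$-cylinder* is the interval of $k!$ indices with prescribed digits $d_{k+1},\dots,d_n$.

**Lemma 4.** *Consider a $k$-cylinder contained in $[2^m]$, with $2\le k\le n-2$. For any real weights and $\gamma$, one can apply $e^{-i\gamma C(x)}$ on the cylinder and the identity elsewhere with $O(k^3m\log m)$ gates and no ancilla.*

*Proof.* Subtract the left endpoint. It is even, so the lowest qubit can be borrowed. The cylinder becomes $[k!]$, which satisfies (1) because $k!\le2^m/(n-1)$.

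Edges with two fixed ends contribute a constant phase on $[k!]$. For each of the other $k+1$ edges, move its one or two free ends to the highest free positions by neighbouring exchanges. To do so, pop the digits from below and carry the one or two relevant digits upwards. Keep the digits already passed on a second register, and reassemble the index afterwards. This takes $O(km\log n)$ gates.

The weight of the edge is now constant on each of at most $k^2$ intervals partitioning $[k!]$. Apply Lemma 3 to them and undo the exchanges. The exchange circuit maps $[k!]$ onto itself and hence preserves its complement, so no other string receives a phase. Finally, add the endpoint back. ∎

Classify each $x<2^m$ by the highest digit at which it differs from $2^m$ and by the value of that digit. Split the class $[N]$ further according to $d_{n-1}$. This partitions $[2^m]$ into $O(n^2)$ cylinders, all with $2\le k\le n-2$ because $2^m$ is even. Lemma 4 gives a first result, which needs no rounding.

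**Proposition 2.** *For all real weights and all real $\gamma$, the operator $e^{-i\gamma H}$ has an exact ancilla-free circuit with $O(n^6\log^2n)$ gates.*

## IV. A Phase Separator with Optimal Gate Count

We now prove Theorem 1. Subsections A to D construct a circuit that adds route lengths to a counter, assuming (1). Subsection E removes that assumption and turns the addition into a phase.

### A. Workspace from the Order of Pairs

Let $B=2\lceil n^{1/(10\kappa)}\rceil$, where $\kappa\ge1$ is an absolute constant fixed in Subsection B. Block $0$ consists of positions $1,\dots,B+1$. Block $j\ge1$ consists of positions $jB+2,\dots,(j+1)B+1$, and the top block is cut off at $n$. The digits of block $j$ form an index $y_j\in[K_j]$, where $K_j$ is the product of their radices. Thus the $y_j$ are the digits of $x$ in the mixed radix $(K_j)$, and $\prod_jK_j=2N$.

Every block other than the bottom and top ones consists of $B/2$ pairs $(r,r-1)$ with $r$ odd. For such a pair, form $a,a'$ as in (2) and compute the *orientation bit*

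$$o=\mathbf 1[(a'-a)\bmod r>r/2].$$

Swap $a,a'$ if $o=1$, and then replace $a'$ by $((a'-a)\bmod r)-1$. This is a bijection

$$[r]\times[r-1]\longrightarrow\{0,1\}\times[r]\times[(r-1)/2].$$

It needs $O(1)$ additions, comparisons and controlled register swaps, and it preserves the volume. The last two components describe the unordered pair. Flipping $o$ exchanges $s_r,s_{r-1}$ and changes no other node.

To *open* a block, pop its digits pair by pair and apply this bijection. Keep the orientation bits as single qubits, and push the other components onto a new register. This takes $O(B^2\log^2n)$ gates. We interpret the resulting reduced index as the block with all orientation bits zero.

For $h\in\{1,3\}$, let *class $h$* consist of the blocks $j\equiv h\pmod4$ other than the top block. No edge touches both classes. We can therefore partition the edges and write

$$C=C_1+C_3,$$

where no edge of $C_h$ touches class $h$. The orientation bits of class $h$ do not affect $C_h$, so they can be borrowed while it is evaluated.

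Fix $h$, put $c=c_0+1$, and fix a residue $\rho=x\bmod2^c$. Since $2^c$ divides $K_0$, it suffices to store $(y_0-\rho)/2^c$ for block $0$. The volume becomes $2N/2^c$, which satisfies (1).

In the *working layout*, all blocks of class $h$ are open. The stored indices of the lower half of the blocks are packed, in order, into one *data register*, and those of the upper half into another. Each data register has $\Theta(n\log n)$ qubits. The orientation qubits of block $h$ itself are reserved for Subsection E. The others form the *pool*, which has $n/8-O(B)\ge n/9$ qubits.

### B. Decoding one Block

Consider a block with highest position $r$ and $B'\le B+1$ positions. Let $a_1,\dots,a_{B'}$ be the ranks of its successive nodes among the $r$ nodes available at its beginning.

These ranks are computable in logarithmic space from the stored index, $B$ in unary, and $O(1)$ parameters such as $n,r,\rho$. Indeed, division and iterated multiplication are in logarithmic space [22], which gives the digits. The digit $d_n$ is replaced by zero. To obtain $a_i$, start with the $i$-th digit and pass through the earlier digits in reverse order. Add one whenever the current value is at least the digit being passed. Only the accumulated increment has to be stored.

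The proof below uses finitely many further logarithmic-space functions of these ranks, with $O(1)$ additional indices as parameters. We call their output bits *simple*. All inputs have length $O(B\log n)=O(B^2)$. Hence there is an absolute constant $\kappa$ such that every simple bit has a branching program of size at most $B^\kappa$. The machines do not depend on the choice of $B$, so this fixes $\kappa$ without circularity. By Lemma 1(a), toggling by a simple bit takes $O(B^\kappa)=O(n^{0.1})$ gates.

**Lemma 5.** *Suppose the stored index of a block is in its own register. With $O(nB^{0.81}\log n)$ gates and $O(n)$ borrowed qubits, one can permute four rows of $n$ wires so that the first row is permuted within itself as follows. Wire $a_i$ moves to $r-i$, the other wires of $[r]$ move in order to $[r-B']$, and wires $r,\dots,n-1$ stay fixed.*

*Proof.* *Masks.* A mask is the indicator vector of at most $B+2$ disjoint intervals in $[n]$ whose endpoints consist of simple bits. Pad it with zeros and arrange it as a matrix of side $\Lambda=\lceil\sqrt n\rceil$. For $q,e_0\in[\Lambda]$,

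$$\mathbf 1[\Lambda p+q<\Lambda e_1+e_0]=\mathbf 1[p<e_1]\oplus\mathbf 1[p=e_1]\,\mathbf 1[q<e_0].$$

Each interval is therefore a sum of four matrices of rank at most one. The mask is a product $UV$ over $\mathbb F_2$ with inner dimension $4(B+2)$ and simple entries. Toggling by $U$ or $V$ takes $O(\sqrt nB^{\kappa+1})=O(n)$ gates.

The product splits into $O(n/B^2)$ products of square matrices of side $O(B)$. Strassen's algorithm [23] computes each by two XOR networks, a coordinatewise product and a third XOR network, all of size $O(B^{2.81})$. By Lemma 1, toggling by a mask takes $O(nB^{0.81})$ gates.

Within the same bound, we can swap those pairs of a fixed matching of wires that a mask selects. Control the swaps on borrowed qubits, toggle these qubits by the mask, repeat the controlled swaps, and toggle again.

*Compaction.* We use the standard shifting scheme [24]. Let $D\subseteq[r]$ be either $\{a_i\}$ or its complement. For $p\in D$, let $\delta(p)$ count the smaller positions outside $D$. After $t$ stages, the content of wire $p$ will be at position

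$$p-(\delta(p)\bmod2^t).$$

These positions are distinct, because for $p<p'$ in $D$,

$$(\delta(p')\bmod2^t)-(\delta(p)\bmod2^t)\le\delta(p')-\delta(p)<p'-p.$$

Each stage transfers the contents from one row to another by two masked swaps. One swap is straight, and the other is shifted by $2^t$. Distinctness ensures that the second does not disturb contents moved by the first. The set $D$ consists of at most $B+2$ intervals, and $\delta$ is constant on each. The required controls are therefore masks. An even number $O(\log n)$ of stages compacts $D$ in its original row.

*Assembly.* Swap the wires $a_i$ from row 1 into row 3. Compact the remaining wires of $[r]$ using rows 1 and 2, and the selected wires using rows 3 and 4. Finally, for all $i$ and $i'\in[B']$, swap wire $i'$ of row 3 with wire $r-i$ of row 1 if $a_i$ has rank $i'$ among the selected wires. These are $O(B^2)$ swaps controlled by simple bits. ∎

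### C. Finding Successors

Define $E\in\mathbb F_2^{n\times n}$ by setting $E_{ij}=1$ exactly when an edge of $C_h$ leads from node $i$ to node $j$. This matrix depends only on the data registers.

**Lemma 6.** *In the working layout, for any fixed $f\in\mathbb F_2^n$ and $I\subseteq[n]$, one can toggle a target in the pool by $(Ef)_I$ with $O(n^2B^{-1/8})$ gates. At most $n/20$ further pool qubits are borrowed.*

*Proof.* Apply the permutations of Lemma 5 from the top block downwards. The unvisited nodes always occupy an initial segment of the wires, in increasing order. The product therefore sends wire $s_r$ to wire $r-1$, where $s$ is the route described by the data registers. Write its matrix as $P_{\rm lo}P_{\rm up}$, with one factor per data register. Then

$$E=P_{\rm up}^{\mathsf T}P_{\rm lo}^{\mathsf T}\,S\,P_{\rm lo}P_{\rm up},\tag{3}$$

where the fixed matrix $S$ has a one at $(r-1,(r-2)\bmod n)$ for each edge $r$ of $C_h$.

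To apply one factor $P$, take the wires and all workspace for Lemma 5 from the other data register. Pop the block indices one at a time and push them onto a temporary register. Then reverse this process. During the reversal the blocks appear from top to bottom, and we apply Lemma 5 to each. The resulting circuit $\Pi$ restores its own data register and has size

$$O\!\left(\frac nB\Big(m(B\log n)^{0.87}+nB^{0.81}\log n\Big)\right)=O(n^2B^{-1/8}).$$

Now run $\Pi$, XOR the wires in a set $J'$ into a target, and run $\Pi^{-1}$. Repeat this with a pool register $u$ temporarily XORed into the wires in a set $J$. The unknown wire contents cancel, so the target is toggled by the submatrix product $P_{J'J}u$. Both data registers are restored. Exchanging $\Pi$ and $\Pi^{-1}$ does the same for $P^{\mathsf T}$. A fixed vector can replace $u$, and the factor $S$ only changes which wires are read.

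Cut $[n]$ into 100 nearly equal parts. By (3), the vector $(Ef)_I$ is the sum, over all triples of parts, of

$$(P_{\rm up}^{\mathsf T})_{IJ_3}\,(P_{\rm lo}^{\mathsf T})_{J_3J_2}\,(SP_{\rm lo})_{J_2J_1}\,(P_{\rm up}f)_{J_1}.$$

Three nested applications of Lemma 1(b) handle each term. They borrow three pool registers of at most $\lceil n/100\rceil$ qubits and make $O(1)$ calls. ∎

### D. Adding the Weights

As in [6], we look up weights by node and successor, so that each row of the weight matrix is read only $O(1)$ times. Table lookup with borrowed qubits appears in [25]. We combine it with Lupanov's method for matrices [26].

Choose a constant integer $k$ such that $\Gamma=\lceil n^{1/k}\rceil\le B^{1/20}$, and set $\alpha=1/(2k)$. Then $\Gamma^k=O(n)$ and $\beta b\le\Gamma$. Among the $B/2$ reserved orientation qubits, choose a qubit $g$ and a $b$-qubit register $z$.

**Lemma 7.** *In the working layout, the map $z\mapsto z+gC_h\bmod2^b$ takes $O(n^2\beta/\log n)$ gates and restores all other qubits.*

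*Proof.* *Lookup.* Write a node $j$ in base $\Gamma$ as $(j_1,\dots,j_k)$. If $E_{ij}=1$, let $u_{i,t}\in\mathbb F_2^\Gamma$ be the unit vector at $j_t$. If row $i$ of $E$ is zero, let $u_{i,t}=0$. Each coordinate of $u_{i,t}$ equals $(Ef)_i$ for a fixed $f$ that does not depend on $i$. Consider the multilinear map

$$\Phi_i(u_1,\dots,u_k)=\bigoplus_{j\in[n]}u_1[j_1]\cdots u_k[j_k]\,\operatorname{bin}(w(i,j))\ \in\mathbb F_2^\beta.$$

At $(u_{i,1},\dots,u_{i,k})$ it returns the bits $e_{i,l}$ of the weight that node $i$ contributes. Thus $C_h=\sum_{i,l}2^le_{i,l}$.

For fixed $j_2,\dots,j_k$, the sum over $j_1$ applies a constant $\beta\times\Gamma$ matrix to $u_1$. Divide its rows into groups of at most $\eta=\lfloor\frac12\log\Gamma\rfloor$. Within a group, first XOR together the inputs whose columns agree, and then form the outputs from these at most $2^\eta$ sums. This takes $O(\Gamma+\eta2^\eta)=O(\Gamma)$ operations per group. Since $\eta=\Theta(\log n)$ and $\beta\ge\log n$, the XOR network has size $O(\beta\Gamma/\log n)$.

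Multiply by $u_2[j_2]\cdots u_k[j_k]$ using Lemma 1, and sum over the $\Gamma^{k-1}$ choices. This toggles by $\Phi_i$ on stored arguments with $O(n\beta/\log n)$ gates. Its temporary workspace is borrowed from the data registers and returned before any call to Lemma 6.

*Batches.* Give each node $k\Gamma$ argument qubits, $\beta$ target qubits $p_{i,l}$ and $\beta$ counters $t_{i,l}$ of $b$ qubits each. This is $O(\Gamma)$ qubits per node. Divide the nodes into $O(\Gamma)$ batches, each fitting into $n/20$ pool qubits disjoint from those borrowed in Lemma 6. Apply Lemma 1(b) to the maps $\Phi_i$ of a batch jointly. It toggles all $p_{i,l}$ by $e_{i,l}$ with $O(1)$ uses of each $\Phi_i$ and $O(\Gamma)$ calls to Lemma 6.

*Integer addition.* We use conditional complementation, as in [12]. Perform the following steps simultaneously for all triples $(p,t,e)$ of a batch.

1. Complement $t$ if $p=1$, and then subtract $p$ from $t$.
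2. Toggle $p$ by $e$, add $p$ to $t$, and toggle $p$ by $e$ again.
3. Complement $t$ if $p=1$.

Since $(p\oplus e)-p=(1-2p)e$ and complementation maps $t$ to $-1-t$, this adds $e$ to $t$ modulo $2^b$. Now subtract $g\sum_{i,l}2^lt_{i,l}$ from $z$, run these steps, add the same expression in the new counters to $z$, and undo the steps. The register $z$ gains $g$ times the contribution of the batch.

Over all batches, the lookups take $O(n^2\beta/\log n)$ gates. The calls to Lemma 6 take $O(\Gamma^2n^2B^{-1/8})=o(n^2)$ gates, and the counters take $O(n\beta b)=o(n^2)$. ∎

### E. Removing the Clean Qubits

Put $K=K_0K_1K_2K_3=(4B+1)!$ and $M=\lfloor2^m/K\rfloor$. The indices $MK\le x<2^m$ form $O(B^2)$ cylinders, each with between $2$ and $4B$ free positions. Lemma 4 applies their phases with $O(B^5m\log m)=o(n^2)$ gates.

The other indices form the $2^c=O(1)$ sets

$$X_\rho=\{x<MK:\ x\equiv\rho\pmod{2^c}\}.$$

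It remains to apply, for each $\rho$ and $h$, the phase $e^{-i\gamma C_h}$ on $X_\rho$ and the identity on every other string.

*Preparation.* Apply NOT gates that clear the lowest $c$ qubits of strings in $X_\rho$. On this set, those qubits can now serve as clean qubits. Pop the stored indices of blocks $0,\dots,3$, leaving a quotient in $[M]$, and open block $h$. Call this circuit $V$. It permutes all $2^m$ strings.

Let $\Omega$ be the set of strings in which each register of the resulting layout lies in its range and all unused qubits are zero. The orientation qubits of block $h$ are unrestricted. Every step above is a bijection between the stated ranges, so

$$V(X_\rho)=\Omega.$$

The indicator of $\Omega$ is a product of $O(1)$ comparisons with constants and does not depend on these orientation qubits. By Lemma 1(b), a circuit $F$ with $O(m\log m)$ gates flips $g$ exactly on $\Omega$. It borrows only $O(1)$ of the other orientation qubits and needs no clean qubit, so it is correct on all strings.

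*Addition.* Define a circuit $A$ as follows. Regard the quotient as having the larger range $[2N/K]$, which gives volume $2N/2^c$. Open the remaining blocks of class $h$ and form the working layout. Apply Lemma 7, and undo the rearrangement. The rearrangement consists of $O(n/B)$ block openings, pushes and pops, and takes $o(n^2)$ gates.

On $\Omega$, the circuit $A$ adds $gC_h$ to $z$ and restores everything else. It maps $\Omega$ onto itself and therefore also preserves the complement of $\Omega$. Set

$$W=FA^{-1}FA.$$

Outside $\Omega$, both copies of $F$ act trivially, so $W$ is the identity. On $\Omega$, it restores $g$ and adds

$$gC_h-(1-g)C_h=(2g-1)C_h$$

to $z$ modulo $2^b$.

*Phase.* Let $R$ multiply a basis state by $e^{-i\gamma(2g-1)z}$. It consists of $b$ diagonal two-qubit gates. Since $\gamma2^b\in2\pi\mathbb Z$, reduction modulo $2^b$ does not affect this phase. Hence $W^{-1}RWR^{-1}$ multiplies states in $\Omega$ by

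$$e^{-i\gamma(2g-1)^2C_h}=e^{-i\gamma C_h}$$

and fixes all other states. Conjugation by $V$ gives the required operator on $X_\rho$.

There are $2^{c+1}=O(1)$ choices of $(\rho,h)$, each costing $O(n^2\beta/\log n)$ gates. Together with the cylinders, they give exactly $e^{-i\gamma H}$. All constants, networks and branching programs can be written down in polynomial time. This proves Theorem 1. ∎

## V. Gate Count of Arbitrary Encodings

Quadratic cost is the natural benchmark, because an instance has order $n^2$ independent weights (compare [6]). A counting argument of the usual kind [27] shows that this bound survives small integer weights, approximation and ancillas.

**Theorem 2.** *Fix any encoding on $n^{O(1)}$ qubits, ancillas included, that assigns a basis state to every route independently of the weights. Let $b=\lceil\log 2n\rceil$ and $\gamma=2\pi/2^b$. For some metric instance with weights in $\{n,\dots,2n-1\}$, every circuit that multiplies the route states by $e^{-i\gamma\cdot\mathrm{length}}$, up to a common phase and with norm error at most $1/(10n)$ on each, has $\Omega(n^2)$ gates.*

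*Proof.* Give weight $n$ to all edges at nodes $0$ and $1$. Choose the other symmetric weights freely from $\{n,\dots,2n-1\}$. This yields $n^{\binom{n-2}2}$ metric instances.

Suppose two instances differ by $\delta\ne0$ on the edge $\{i,j\}$. Compare a route $(0,1,\dots,i,j,\dots)$ with the route obtained by reversing its segment from $1$ to $i$. Their lengths differ by

$$w(0,1)+w(i,j)-w(0,i)-w(1,j)=w(i,j)-n.$$

Their relative phase therefore differs by $\gamma\delta$ between the two instances. Since $\pi/(2n)<|\gamma\delta|<\pi$, we have $|e^{i\gamma\delta}-1|>1/n$. A single unitary serving both instances with error $1/(5n)$ would bound this quantity by $4/(5n)$, so there is no such unitary.

Suppose every instance has a circuit with at most $G\le n^2$ gates. Replace each gate by an element of a fixed net of precision $1/(10n^3)$. The net has $n^{O(1)}$ elements, and the total error stays at most $1/(5n)$. There are only $n^{O(G)}$ resulting circuits, and different instances require different ones. Hence $G=\Omega(n^2)$. ∎

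These instances satisfy the hypotheses of Theorem 1 with $\beta=b$, so the upper and lower bounds match.

## VI. Conclusions

We showed that the permutation encoding can be used in QAOA without giving up either of its advantages. Although its Hamiltonian can have superexponentially many Pauli terms, its phase separator runs on exactly $\lceil\log(n-1)!\rceil$ qubits. For polynomially bounded integer weights it takes $O(n^2)$ gates, and no encoding on polynomially many qubits does asymptotically better. For arbitrary real weights and angles, there is also an exact ancilla-free circuit of polynomial size.

The result is asymptotic. Its constants are very large, and we do not propose the circuit for the instances with four to six nodes studied in [1]. We have not optimized the depth, for which Prog-QAOA achieves $\tilde O(n)$ using ancillas [6]. Whether such depth is possible at minimal width remains open. So does the quality of the routes that QAOA finds with this encoding on large instances.
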